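\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\V}{\mathcal{V}_0}
\newcommand{\weak}{\mathcal{S}_{\mathrm{weak}}}
\newcommand{\reg}{\mathcal{S}_{BV}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}

\title[Isothermal gas dynamics beyond BV]{Uniqueness \& H\"older stability in the large for isothermal gas dynamics with data of unbounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the $1$-d isothermal Euler system away from vacuum, we consider initial data that may have arbitrarily large jumps and infinite variation on every interval. We ask only that the mean oscillation be small on each side of each point. This covers all regulated functions and an $L^\infty$-neighborhood of the large BV functions. For such data we prove uniqueness, and H\"older stability in $L^2$ under large perturbations, among entropy solutions that are locally BV at positive times. No smallness and no decay rate is imposed on the solutions. The main step is an estimate for two solutions close to a large Riemann solution, in which the variation of the perturbation need not be small.
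\end{abstract}
\maketitle
\tableofcontents

\section{Introduction \& main results}
We study isothermal gas dynamics in Lagrangian coordinates,
\begin{equation}\label{sys}
\partial_t\tau-\partial_xv=0,\qquad \partial_tv+\partial_x\rho=0,\qquad \rho=1/\tau,\qquad (t,x)\in\R^+\times\R .
\end{equation}
The unknown $u=(\tau,v)$ takes values in a compact rectangle $\V\subset(0,\infty)\times\R$ of arbitrary size. An \emph{entropy solution} with datum $u^0$ is a weak solution that satisfies
\begin{equation}\label{ent}
\partial_t\eta(u)+\partial_x(v/\tau)\le0,\qquad \eta(u)=\tfrac12v^2-\ln\tau ,
\end{equation}
with the initial term $\eta(u^0)$. It has the \emph{Strong Trace property} if along every Lipschitz curve $h$ there are bounded functions $u_\pm$ such that, for all $T$,
\[
\lim_{r\to0}\int_0^T\sup_{0<y<r}|u(t,h(t)\pm y)-u_\pm(t)|\,dt=0 .
\]
We use two classes of $\V$-valued entropy solutions:
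\begin{align*}
\weak&=\{u\text{ has the Strong Trace property}\},\\
\reg&=\{u\in L^\infty_{\rm loc}((0,\infty);BV_{\rm loc}(\R))\}\subset\weak .
\end{align*}
In $\reg$ nothing is assumed about the variation as $t\to0$.

Cheng \cite{Ch} proved that a solution with datum in $BV(\R)$ is unique and stable in $\weak$. In particular, every element of $\weak$ with BV datum belongs to $\reg$. Our aim is to remove the BV hypothesis on the datum.

\begin{definition}
The \emph{mean oscillation} of $u^0$ on an interval $J$ is $|J|^{-1}\int_J|u^0-\langle u^0\rangle_J|$, where $\langle u^0\rangle_J$ is the average. We call $u^0$ \emph{$\eps$-regulated} if for every $x_0$ there is $r>0$ such that the mean oscillation is at most $\eps$ on all subintervals of $(x_0-r,x_0)$ and of $(x_0,x_0+r)$.
\end{definition}

A regulated function, that is, one with one-sided limits everywhere, is $\eps$-regulated for every $\eps>0$. Examples are BV functions, continuous functions, and functions of finite $p$-variation for any $p<\infty$. The same holds for bounded piecewise VMO functions. Adding any measurable function of sup norm at most $\eps/3$ to one of these gives an $\eps$-regulated function.

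\begin{theorem}\label{main}
There are $\eps_0,\alpha,L>0$, depending only on $\V$, with the following property. Let $u\in\reg$ have an $\eps_0$-regulated datum $u^0$, let $R,T>0$, and put $R'=R+LT+2$. Then there is $C$ such that every $\tilde u\in\reg$, with arbitrary datum $\tilde u^0$, satisfies
\[
\sup_{0\le t\le T}\|u(t)-\tilde u(t)\|_{L^2(-R,R)}\le C\,\|u^0-\tilde u^0\|^{\alpha}_{L^2(-R',R')} .
\]
In particular, $u$ is the only element of $\reg$ with datum $u^0$.
\end{theorem}

For perturbations in $\weak$ we obtain an exact criterion. When $u^0\in BV(\R)$ it holds trivially with $s=0$, so the next statement contains \cite[Theorem 1.1]{Ch}.

\begin{theorem}\label{wild}
Let $u$ be as in Theorem \ref{main}, and let $u_n\in\weak$ have data $u_n^0\to u^0$ in $L^2_{\rm loc}$. Then $u_n\to u$ in $L^\infty([0,T];L^2([-R,R]))$ for all $R,T$ if and only if the following holds, either for $s=0$ or for almost every small $s>0$: the sequence $u_n(s)$ is precompact in $L^2_{\rm loc}$, and each of its limit points has uniformly bounded variation on unit intervals.
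\end{theorem}

For regulated data the problem is globally well posed, with no small parameter.

\begin{theorem}\label{exist}
Let $u^0$ be regulated, with $\inf\tau^0>0$ and with finite variation outside some bounded interval. Then there is exactly one global entropy solution with datum $u^0$ that is bounded, has $\inf\tau>0$, and lies in $L^\infty_{\rm loc}((0,\infty);BV_{\rm loc})$.
\end{theorem}

Large BV solutions of \eqref{sys} were constructed by Nishida \cite{N}, and Colombo \& Risebro \cite{CR} proved their $L^1$-stability. Weak-BV stability is due to Chen, Krupa \& Vasseur \cite{CKV} for small data and to Cheng \cite{Ch} in the large. Chen, Faile \& Krupa \cite{CFK} made it quantitative. They also deduced uniqueness in $\weak$ for those data of infinite variation that BV functions approximate fast enough to beat the growth of their stability constant.

For data that are small in $L^\infty$, Glimm \& Lax \cite{GL} constructed solutions of genuinely nonlinear $2\times2$ systems whose local variation decays like $1/t$. Bressan, Marconi \& Vaidya \cite{BMV} proved uniqueness among such solutions with a faster decay rate. Cheng, Faile \& Krupa \cite{ChFK} proved uniqueness in the whole Glimm--Lax class when the datum has some fractional Sobolev regularity, and asked whether this regularity is needed (their Open Problem 1). Both results require the datum and the solutions to be close to one constant state. For the system \eqref{sys}, Theorem \ref{main} removes the Sobolev regularity, the decay rate and the smallness of the solutions, and it allows large jumps.

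We do not treat arbitrary bounded data. We also do not prove that every element of $\weak$ with a rough datum lies in $\reg$.

The proof shows that the difference of two solutions, measured in a scale-invariant way, is halved between times $t/\Lambda$ and $t$. Near a constant state we measure it by a weak quadratic variation of its primitive. Near a large jump we use a weighted $L^1$ norm together with the sup norm of the primitive. In both cases we compare the solutions at equal values of the sum of the Lagrangian and Eulerian coordinates, which removes the leading coupling between the two families. The approximation by a Temple system in \cite{BMV} serves a related purpose. Our $L^1$ estimates borrow from the functional of Liu \& Yang \cite{BLY}, the averaged matrix of Hu \& LeFloch \cite{HL}, and the treatment of large shocks by Lewicka \& Trivisa \cite{LT}.

Section \ref{prelim} collects known facts. Section \ref{strat} states the main proposition and deduces Theorem \ref{main}. Section \ref{ft} introduces the front tracking scheme and proves a decay estimate, and Section \ref{struct} describes solutions near a Riemann solution. Sections \ref{mixed} and \ref{weights} contain the two stability estimates, and Section \ref{final} proves the main proposition. Theorems \ref{wild} and \ref{exist} are proved in the appendices.

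\section{Preliminaries}\label{prelim}
For $g\in BV(\R)$ that is constant near $\pm\infty$, let $S_tg$ denote the BV solution of \cite{N,CR}. We use the weak-BV principle in the following local form.

\begin{theorem}[Theorem 1 in \cite{CFK}]\label{cfk}
Let $\mathcal K\subset(0,\infty)\times\R$ be compact and $M>0$. There is $\ell$, and for all $R,T$ there is $C$, such that the following holds. If $g$ is as above, with values in $\mathcal K$ and variation at most $M$, and $u$ is a $\mathcal K$-valued entropy solution with the Strong Trace property, then
\[
\|u(t)-S_tg\|_{L^2(-R,R)}\le C\|u(0)-g\|^{1/2}_{L^2(-R-\ell t,R+\ell t)},\qquad 0\le t\le T .
\]
\end{theorem}

\subsection{The wave curves and wave measures}
Put $w=\ln\rho$, $r_1=v-w$, $r_2=v+w$, $W(\sigma)=2\sinh(\sigma/2)$ and $H(\sigma)=W(\sigma)-\sigma$. Throughout, $\{i,j\}=\{1,2\}$, and $[\cdot]$ is the right value minus the left value. A Rankine--Hugoniot jump of family $i$ and strength $\sigma\in\R$ has speed $(-1)^i\sqrt{\rho_l\rho_r}$ and
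\begin{equation}\label{RH}
[w]=(-1)^{i-1}\sigma,\quad [v]=-W(\sigma),\quad [r_i]=-2\sigma-H(\sigma),\quad [r_j]=-H(\sigma).
\end{equation}
It satisfies \eqref{ent} exactly when $\sigma\geq0$, and for $\sigma>0$ it is a Lax shock. The system is invariant under dilations of $(t,x)$, under $v\mapsto v+c$, and under $(x,\tau)\mapsto(x/c,c\tau)$.

Let $u\in\reg$. By the structure theory of BV functions \cite{D}, almost every time $t$ is \emph{regular}, meaning that all jumps of $u(t)$ are Lax shocks. At such a time define
\[
\mu_i=-\tfrac12(\text{non-atomic part of }\partial_xr_i)+\sum_{i\text{-shocks}}\sigma\,\delta_x ,
\]
and let $\mu^-=\mu_1^-+\mu_2^-$ be the sum of the negative parts. Since $\mu_1+\mu_2\le-\partial_xv$, every open interval $J$ satisfies
\begin{equation}\label{tv}
\TV(u(t);J)\approx(|\mu_1|+|\mu_2|)(J)\le2\mu^-(J)+\operatorname{osc}_Jv ,
\end{equation}
with constants depending on $\V$. All statements below are local in time, so they also apply to solutions given on a bounded time interval.

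\section{A scale-invariant estimate}\label{strat}
The main proposition is the following.

\begin{proposition}\label{mainprop}
There are $\eps_0,C>0$ and $\beta\in(0,1)$, depending only on $\V$, such that the following holds. Let $u,\tilde u\in\reg$, $t>0$, $x\in\R$ and $I=(x-Ct,x+Ct)$. Suppose that for some $x_0\in\R$ the mean oscillation of $u^0$ is at most $\eps_0$ on every subinterval of $I\setminus\{x_0\}$. Then
\[
\frac1t\int_{x-t}^{x+t}|u(t)-\tilde u(t)|\le C\Big(\frac1t\int_I|u^0-\tilde u^0|\Big)^\beta .
\]
\end{proposition}

We also need two facts that are proved in Section \ref{ft}.

\begin{proposition}\label{decay}
There are $L,C$, depending only on $\V$, such that every $u\in\reg$ has the following properties.
\begin{enumerate}
\item[(a)] Let $s>0$, and let $g$ be a $\V$-valued BV function, constant near $\pm\infty$, with $g=u(s)$ on $(a,b)$. Then $u(s+t)=S_tg$ on $(a+Lt,b-Lt)$.
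\item[(b)] $\TV(u(t);J)\le C(1+|J|/t)$ for all $t>0$ and all intervals $J$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By compactness there is $t_1>0$, with $Ct_1\le1$ and $t_1\le1$, such that Proposition \ref{mainprop} applies whenever $t\le t_1$ and $|x|\le R'-1$. Integrating in $x$ and using Jensen's inequality gives
\[
\|u(t)-\tilde u(t)\|_{L^1(|x|<R+LT)}\le C\|u^0-\tilde u^0\|^\beta_{L^1(-R',R')},\qquad t\le t_1 .
\]
Replace $u(t_1)$ and $\tilde u(t_1)$ by the same constant for $|x|>R+LT$. By Proposition \ref{decay}, the new data have variation bounded independently of $\tilde u$, and the solutions are unchanged on $[t_1,T]\times(-R,R)$. Theorem \ref{cfk} now gives the result with $\alpha=\beta/4$.
\end{proof}

\section{Front tracking and decay of the variation}\label{ft}
\subsection{The scheme}
Fix $\nu>0$. We use only jumps of the form \eqref{RH}: shocks, and \emph{rarefaction fronts} with $-\nu\le\sigma<0$. A rarefaction of strength $\sigma<0$ is split into fronts of strength $-\nu$ and one remainder. Let $W_\nu(\sigma)$ be the sum of $W$ over these fronts, and let $W_\nu=W$ on $[0,\infty)$. Riemann problems are solved, uniquely, by
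\[
\sigma_1-\sigma_2=[w],\qquad W_\nu(\sigma_1)+W_\nu(\sigma_2)=-[v].
\]
The approximations are thus exact weak solutions. Multiple collisions are avoided by displacing a front slightly beforehand. The displacements can be taken so small that they contribute $O(\nu)$ to all estimates, and we do not mention them again.

Fronts of different families cross without change of strength. Two fronts of one family, with strengths $\sigma'\ge\sigma''$, meet only if $\sigma'+\sigma''>0$. They \emph{merge} into a shock $\sigma=\sigma'+\sigma''+b$ and reflect a wave $b$ of the other family, where $W(\sigma)+W_\nu(b)=W(\sigma')+W(\sigma'')$. By convexity of $W$ on $[0,\infty)$,
\begin{equation}\label{merge}
-\sigma''<b<0\ \text{ if }\sigma''>0,\qquad 0<b\le|\sigma''|\tanh^2(\sigma'/4)\ \text{ if }\sigma''<0 .
\end{equation}
The last bound follows from $|\sigma''|+b\le W(\sigma')-W(\sigma)\le W'(\sigma')(|\sigma''|-b)$.

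The sum $\sum|\sigma|$ is unchanged in the first case and drops by $2(|\sigma''|-b)$ in the second. This is Nishida's estimate. It confines the approximations to a compact set determined by the range and the variation of the datum. The signed sum $\sum\sigma$ changes by $2b$. Hence, for states in a compact set $\mathcal K$, there is $\theta=\theta(\mathcal K)\in(0,\frac12]$ such that
\begin{equation}\label{diss}
\sum\varphi(\sigma),\quad\varphi(\sigma):=|\sigma|+\theta\sigma,\quad\text{drops by at least }2\theta|b|\text{ at each merger.}
\end{equation}
More than one outgoing front of a family requires $|b|>\nu$, so this happens finitely often. A pattern with this property, with binary collisions and with separated speeds, has finitely many collisions in bounded time \cite[Lemma 2.5]{AG}. As $\nu\to0$ the approximations converge to a BV entropy solution, which is $S_tg$ by Theorem \ref{cfk}.

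\emph{Paths.} Follow an initial or reflected $i$-front forward through crossings and mergers. The resulting curve $\Gamma$ is an \emph{$i$-path}, and its \emph{mass} $m_\Gamma$ is the original value of $|\sigma|$. The size of any front is at most the mass of the paths through it. By \eqref{diss}, the total mass is bounded independently of $\nu$.

\emph{Backward characteristics.} A backward $i$-characteristic has speed $(-1)^i\rho$, so it cannot reach an $i$-shock. If it reaches an $i$-rarefaction front, we let it follow that front, on the same side, to the point where the front was born. It then has speed $(-1)^i\rho+O(\nu)$, crosses no $i$-front, and crosses each $j$-path at most once. Forward in time, $(-1)^{i-1}r_i$ increases by $H(\sigma)$ at a $j$-front. At a merger of two $j$-shocks into a shock $\sigma$, it increases by an amount in $[0,H(\sigma)]$.

It follows that $r_1\ge\inf r_1(g)-o(1)$ and $r_2\le\sup r_2(g)+o(1)$ as $\nu\to0$. Since $2w=r_2-r_1$, all speeds are at most some $L=L(\V)$, and $S_t$ propagates with speed at most $L$. By Theorem \ref{cfk}, a solution $u\in\reg$ agrees, on a given bounded interval and for a short time after $s$, with the evolution of a wide truncation of $u(s)$. This time is uniform for $s$ in compact subsets of $(0,\infty)$. Iterating proves Proposition \ref{decay}(a).

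\subsection{Spreading of rarefactions}
Estimates of the following type go back to \cite{GL}; see \cite[Chapter 10]{B}, and \cite{BCZ} for large variation. We need constants that do not depend on the variation.

Fix $u\in\reg$ and $I_t=(a+Lt,b-Lt)$. At regular times, and for $\kappa>0$, put
\[
F(t)=\sum_i(|\mu_i|+\theta\mu_i)(I_t),\qquad P_\kappa(t)=\sum_i\big(\mu_i+\kappa\rho^{-1/2}dx\big)^-(I_t).
\]
Start the scheme at a regular time $s$ from a sampling of $u(s)$ that keeps the jumps larger than $\nu$ and has only jumps $O(\nu)$ elsewhere. By \eqref{RH}, the net strength of the $i$-fronts in an interval $J$ tends to $\mu_i(J)$, uniformly in $J$, and $\sum_{I_s}\varphi(\sigma)\le F(s)+o(1)$.

\begin{lemma}\label{spread}
Let $s<t$ be regular. Suppose that these approximations take values in a compact set $\mathcal K$ on the trapezoid between $I_s$ and $I_t$, and take $\theta=\theta(\mathcal K)$. Then there is $c=c(\mathcal K)>0$ such that $F(t)\le F(s)$ and
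\begin{equation}\label{P}
P_{\kappa'}(t)\le\frac{\kappa'}{\kappa}P_\kappa(s)+\frac{F(s)-F(t)}\theta,\qquad \frac1{\kappa'}=\frac1\kappa+c(t-s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the sum of $|b|$ over the mergers in the trapezoid. We first show that
\begin{equation}\label{D}
2\theta\mathcal D\le F(s)-F(t)+o(1).
\end{equation}
By \eqref{diss}, it suffices to show $F(t)\le\liminf\sum_{I_t}\varphi(\sigma)$. Let $\omega$ be a weak limit of $\sum|\sigma|\delta_x$ at time $t$, and fix $\delta>0$. Near a shock $\bar\sigma$ of $u(t)$, the approximate shocks have total strength at least $\bar\sigma-o(1)$, by the formula for $[v]$ and the superadditivity of $W$. Use this near the finitely many atoms of $\omega$ of mass at least $\delta$. Cut the rest into intervals $J$ with $\omega(J)\le2\delta$. There, by \eqref{RH}, the net strength of the $i$-fronts is $\mu_i(J)+O(\delta^2\omega(J))+o(1)$. As $\varphi$ is subadditive, refining the partition and letting $\delta\to0$ gives \eqref{D}.

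Now consider the first family. Its contribution to $P_{\kappa'}(t)$ is the supremum of
\[
\sum_k\Big(\Delta_k-\kappa'\int_{J_k}\rho^{-1/2}\Big),\qquad \Delta_k=\tfrac12\partial_xr_1(J_k)>0,
\]
over finite families of disjoint intervals $J_k\subset I_t$. We may take endpoints at which the approximations converge. Since $(\partial_xr_1)^+$ has no atoms, we may also take $\max\Delta_k$ as small as we like.

Backward $1$-characteristics from the endpoints of $J_k$ bound a tube. On a time slice of this tube, let $D_k=\int\rho^{-1/2}dx$, let $A_k$ be the net strength of the $1$-fronts, and let $B_k^i$ be the total size of the $i$-fronts. No $1$-front crosses the sides. So $\sum_k\sup B^1_k$ is at most the total mass of paths, and by \eqref{RH}, throughout $[s,t]$,
\[
-A_k\ge\Delta_k'-o(1),\qquad\Delta_k'=\Delta_k-c_k,\qquad c_k\geq0,\qquad\sum_kc_k\le\mathcal D .
\]
A front contributes $-\dot x[\rho^{-1/2}]-[\rho^{1/2}]$ to $\dot D_k$. This vanishes exactly for a $2$-front, and equals $-2[\rho^{1/2}]$ for a $1$-front. If $\rho_*$ is the density at the left side, then
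\[
\dot D_k=2\sqrt{\rho_*}\,(1-e^{A_k/2})+O(B_k^1B_k^2)+O(\nu).
\]
The constants in the error terms may depend on the variation, but not on the tubes.

Discard the tubes with $\int_s^tB_k^2>\delta$. There are $O(1/\delta)$ of them, so this costs $O(\max\Delta_k/\delta)$. Tubes with $\Delta'_k\le0$ contribute at most $c_k$. For the others, $D_k(t)\ge D_k(s)+c(t-s)\Delta_k'-E_k$, where $E_k\ge0$ and $\sum E_k=O(\delta)+o(1)$. Therefore
\[
\Delta_k'-\kappa'D_k(t)\le\frac{\kappa'}\kappa\big(-A_k(s)-\kappa D_k(s)\big)+\kappa E_k+o(1).
\]
Sum over $k$, and let $\nu$, $\max\Delta_k$ and $\delta$ tend to zero, in this order. Adding the same bound for the second family and using \eqref{D} gives \eqref{P}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}(b)]
Letting $\kappa\to\infty$ in \eqref{P} gives, at time $t$,
\begin{equation}\label{pos}
\mu^-(J)\le C\frac{|J|}{t-s}+C\big(F(s)-F(t)\big),\qquad J\subset I_t .
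\end{equation}
So far $\mathcal K$, and with it $\theta$ and $C$, depends on the variation of $u$. We remove this dependence.

We claim that near each $t^*>0$ there is $h>0$ such that $\TV(u(t);J)\le C(\V)$ whenever $|J|\le h$, with $J$ in a given bounded set. For $t\ge t^*$ this follows from Nishida's estimate and finite speed of propagation, because $u(t^*)$ has variation at most $\operatorname{diam}\V+1$ on short intervals. For $t<t^*$, choose $s$ so close to $t^*$ that the last term in \eqref{pos} is at most $1$. Then use \eqref{pos} and \eqref{tv} for $t>(s+t^*)/2$.

By the claim, on uniformly short time steps within a compact subset of $(0,\infty)$, Lemma \ref{spread} applies with $\mathcal K$ depending only on $\V$. The inequalities \eqref{P} compose. Hence \eqref{pos} holds for all regular $s<t$, with $\theta$ and $C$ depending only on $\V$.

We conclude by hole filling. By \eqref{tv} and \eqref{pos},
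\[
F(t)\le\vartheta F(s)+1+|I_0|/(t-s),\qquad\vartheta=\vartheta(\V)<1 .
\]
Iterate along regular times $t=t_1>t_2>\dots>t/2$ with $t_k-t_{k+1}\ge t/(10k^2)$. Since $F(t_k)$ is bounded, $F(t)\le C(1+|I_0|/t)$. Choose $I_t=J$. Lower semicontinuity of the variation covers the remaining times.
\end{proof}

\section{Solutions close to a Riemann solution}\label{struct}
Let $\bar u(x/t)$ be a Riemann solution, possibly constant, whose datum $\bar u^0$ has values in $\V$.

\begin{definition}
A function $g$ is \emph{$(\eps,N)$-adapted} to $\bar u$ if there is a function $\bar g$, obtained from $\bar u$ at time $1$ by moving each shock by at most $\eps$, such that $g=\bar g$ outside $[-N,N]$, $\|g-\bar g\|_\infty\le\eps$, and
\[
\TV(g;J)\le N|J|^{1/2}+\eps
\]
for every open interval $J$ that contains no shock of $\bar g$.
\end{definition}

\begin{lemma}\label{good}
There is $C=C(\V)$, and for $R\ge2L$ there is $N=N(R,\V)$, with the following property. Given $\eps>0$, let $u\in\reg$ have $\|u^0-\bar u^0\|_{L^1(-CR,CR)}$ small enough. Then for all $t\in[1,2]$ outside a set of measure $1/3$, the function $x\mapsto u(t,tx)$ on $(-R,R)$, extended by the end states of $\bar u$, is $(\eps,N)$-adapted.
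\end{lemma}

\begin{proof}
Consider a sequence of data tending to $\bar u^0$. By Theorem \ref{cfk}, $u(t)\to\bar u(t)$ in $L^1(-4R,4R)$, uniformly for $t\le3$. By Proposition \ref{decay}, the monotone function $F$, for a trapezoid containing this region, is bounded on $[\frac12,3]$ in terms of $R$ and $\V$. By the Hardy--Littlewood maximal inequality, $F(t-h)-F(t)\le N_1h$ for all $h<\frac12$, except for $t$ in a subset of $[1,2]$ of measure $1/4$. At the remaining times, \eqref{pos} with $t-s\approx|J|^{1/2}$ gives
\[
\mu^-(J)\le N_2|J|^{1/2}.
\]
Here $N_1,N_2$ depend only on $R$ and $\V$. This is a one-sided H\"older bound for $r_1$ and $r_2$. At these times, therefore, $u\to\bar u$ uniformly away from the shocks of $\bar u$.

Suppose that $\bar u$ has a $1$-shock $\bar\sigma$, and let $J_t$ be the interval of radius $\delta$ around it. By the BV chain rule, the measure $\partial_t\rho^{-1/2}+\partial_x\rho^{1/2}$ equals $-\mu_2\,dt$ times a function bounded between positive constants. Near the shock it tends weakly to zero. Also $\int\mu_2^-(J_t)\,dt=O(\sqrt\delta)$, by integrating \eqref{pos}. Testing with a cutoff gives $\int_1^2|\mu_2|(J_t)\,dt=O(\sqrt\delta)+o(1)$.

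Let $\delta\to0$ slowly, and remove a further set of times of measure $o(1)$. Then $(|\mu_2|+\mu_1^-)(J_t)=o(1)$. The increments of $w$ and $v$ across $J_t$ give
\[
|\mu_1|(J_t)=\bar\sigma+o(1),\qquad\sum_{1\text{-shocks in }J_t}H(\sigma)=H(\bar\sigma)+o(1).
\]
Since $H(\sigma)/\sigma$ is strictly increasing, one shock has strength $\bar\sigma+o(1)$, and the other waves in $J_t$ have total size $o(1)$. A $2$-shock is treated in the same way. This gives the bound on $g-\bar g$, and \eqref{tv} gives the bound on the variation.
\end{proof}

From here to the end of Section \ref{weights}, we run the scheme on $[1,T]$ from samplings of adapted data, with $\nu\le\eps$ and $\eps$ small. Constants may depend on $\bar u$, $N$ and $T$. The fronts that continue the shocks of $\bar g$ are \emph{big}, and all others are \emph{small}. Paths now consist of small fronts, and they end on merging with a big shock. The big shocks cut the strip into at most three regions. In each region, $\bar u$ denotes the corresponding Lipschitz piece of the Riemann solution, extended by a constant across its shocks.

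\begin{lemma}\label{prop}
We have $|u-\bar u|\le C\eps$ in each region. The paths that meet a disc of radius $h$ have total mass at most $C(h+\eps)^{1/2}$.
\end{lemma}

\begin{proof}
Let $e_i=r_i(u)-r_i(\bar u)$, and let $\delta(t)$ be the supremum of $|e_1|$ and $|e_2|$ up to time $t$. Assume that it is small. Small fronts then have size $O(\delta)$. Along an $i$-characteristic inside one region, $r_i(u)$ changes by $O(\delta^2)$, and $r_i(\bar u)$ changes at rate $O(\delta+\nu)$.

Beyond a big shock, both backward characteristics reach $t=1$. In the inner region, a backward $2$-characteristic may end on the big $1$-shock. There \eqref{RH} gives $|[e_2]|\le k|[e_1]|$, with $k=\max H'/(2+H')<1$. The other side is symmetric. Estimating the outer regions first, we obtain
\[
\delta(t)\le C\Big(\eps+\delta(t)^2+\int_1^t\delta\Big).
\]
A collision increases $\delta$ by at most a bounded factor. Gronwall's lemma and a continuation argument give $\delta\le C\eps$.

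Next, mergers of small fronts reflect total mass $O(\eps^2)$. For $b>0$ this follows from \eqref{merge}, since each rarefaction front is destroyed only once. For $b<0$, consider $\sum_{\rm small}H(\sigma)$. It is always $O(\eps^2)$, it changes by $-2b$ at each merger of small fronts, and its total change at big shocks is $O(\eps^2)$. The bound follows.

Each path stays within $C\eps$ of a characteristic of $\bar u$. By \eqref{merge}, the mass reflected at a big shock is less than the mass of the paths that end there. The number of successive reflections is bounded. Thus, up to $O(\eps^2)$, the mass meeting the disc can be traced back to boundedly many initial intervals of length $C(h+\eps)$. Each of them carries mass at most $C(h+\eps)^{1/2}$.
\end{proof}

\section{Comparison in a mixed coordinate}\label{mixed}
\subsection{The coordinate}
By the symmetries, assume that the middle state of $\bar u$ is $(\tau,v)=(1,0)$. A weak solution has a Lipschitz potential $U=(y,Y)$, with $dy=\tau\,dx+v\,dt$ and $dY=v\,dx-\rho\,dt$. We take
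\[
\xi=x+y
\]
as the new space variable, a change of the type studied in \cite{W}. With $\varrho=1/(1+\tau)$, one has $dx=\varrho\,d\xi-\varrho v\,dt$ and $dY=\varrho v\,d\xi-(\varrho v^2+\rho)\,dt$. So $q=(\varrho,m)=(\varrho,\varrho v)$ solves
\[
\partial_tq+\partial_\xi G(q)=0,\qquad G(q)=\Big(m,\ \frac{m^2}\varrho+\frac\varrho{1-\varrho}\Big),
\]
with potential $(x,Y)$. We normalize $y$ to be within $O(\eps)$ of the self-similar potential of $\bar u$. Adaptedness and Lemma \ref{prop} then hold in the variable $\xi$, with different constants.

For two solutions $q,\tilde q$, let $Z$ be the difference of their potentials, so that
\[
\partial_\xi Z=q-\tilde q,\qquad\partial_tZ=-(G(q)-G(\tilde q)).
\]
For adapted data, $Z(t,\pm\infty)$ does not depend on $t$. A direct computation gives $G(q)-G(\tilde q)=A(q-\tilde q)$, where Roe's matrix $A$ has eigenvalues and left eigenvectors
\[
\lambda_i(q,\tilde q)=\frac{\sqrt\varrho\,v+\sqrt{\tilde\varrho}\,\tilde v}{\sqrt\varrho+\sqrt{\tilde\varrho}}+(-1)^i\sqrt{(1+\rho)(1+\tilde\rho)},\qquad l_i=(\rho\tilde\rho)^{-1/4}(-\lambda_j,1).
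\]
An $i$-front with states $q^l,q^r$ has speed $\lambda_i(q^l,q^r)$. Put $z_i=l_i\cdot(q-\tilde q)$. At the middle state the eigenvalues are $\mp2$, and the eigenvectors are $l_1^0=(-2,1)$ and $l_2^0=(2,1)$.

\subsection{Sources}
Let $q,\tilde q$ be front tracking solutions with adapted data. After an arbitrarily small translation, no front of $q$ overlaps a front of $\tilde q$. A \emph{gap} is the set between two corresponding big shocks. In this subsection we work outside the gaps, where $|q-\tilde q|\le C\eps$.

On a front of speed $s$, the vector $\cF=G(q)-G(\tilde q)-s(q-\tilde q)$ is the same on both sides. The flux of $z_k$ through either side is $\phi_k=(\lambda_k-s)z_k=l_k\cdot\cF$. On a small front we write $|\phi_k|=|\phi_k^l|+|\phi_k^r|$. Across a small $i$-front, up to $O(\eps|\sigma|)$,
\[
\frac{[\lambda_i]}{\lambda_i-\lambda_j}=\frac{[w]}4,\qquad|[\lambda_j]|=\frac{|\bar\rho-1||\sigma|}2,
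\]
\[
[l_i]=-\frac{[w]}4l_i+\frac{[\lambda_j]}{\lambda_j-\lambda_i}(l_i-l_j),\qquad[l_j]=-\frac{[w]}4l_j+\frac{[\lambda_i]}{\lambda_i-\lambda_j}(l_j-l_i).
\]
The terms in $l_j$ cancel in the last formula. Consequently
\begin{equation}\label{jump}
|[\phi_i]|\le C|\sigma|\big(|\phi_i|+(|\bar\rho-1|+\eps)|\phi_j|\big),\qquad|[\phi_j]|\le C|\sigma|\big(|\phi_i|+\eps|\phi_j|\big).
\end{equation}
The factor $|\bar\rho-1|$ is the reason for the choice of $\xi$.

We regard $|z_k|$ as a density of \emph{$k$-particles}. They move with speed $\lambda_k$ and carry the sign of $z_k$. At a small front, as many particles as possible pass through with unchanged sign; the other incoming ones die, and the other outgoing ones are born. At the edge of a gap, all incoming particles die and all outgoing ones are born. Since everything is piecewise constant, this is elementary bookkeeping.

The birth rate on a small front is at most $|[\phi_k]|$, unless $\lambda_k^l<s<\lambda_k^r$ and $z_k^lz_k^r<0$. By genuine nonlinearity this exception occurs only at a $k$-rarefaction front, and the rate is then $O(\sigma^2)$. So births on small fronts are bounded by the measure
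\[
\mathfrak s_k=\sum_{\text{small fronts}}\big(|[\phi_k]|+C\nu|\sigma|\big)\,dt .
\]
Let $M_0$ be the total mass of all particles, including those present at $t=1$.

\begin{lemma}\label{source}
Up to a measure of total mass $C\sqrt\eps\,M_0+C\nu$,
\[
\mathfrak s_i\le C\sum_{i\text{-paths }\Gamma}m_\Gamma\,|\bar\rho-1|\,|\phi_j|\,dt\big|_\Gamma .
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be an arc of an $i$-path outside the gaps. A $j$-particle meets it at most once, so $\int_\Gamma|\phi_j|\le2M_0$. Let $\pi(\Gamma)$ be the mass of the $i$-particles that meet it. We claim that
\begin{equation}\label{own}
\int_\Gamma|\phi_i|\,dt\le CE,\qquad E:=\pi(\Gamma)+\eps M_0+\nu .
\end{equation}
By symmetry, let $\Gamma$ belong to $q$, and write $z=z_i$. Since $s=\lambda_i(q^l,q^r)$, genuine nonlinearity gives
\[
s-\lambda_i^r=\gamma z^l+O(|\phi_j|),\qquad s-\lambda_i^l=\gamma'z^r+O(|\phi_j|),\qquad z^l\ge z^r-C\nu,
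\]
where $\gamma,\gamma'$ lie between positive constants.

A particle enters and leaves a given side of $\Gamma$ alternately. So the net flux of particles of one sign through one side is at most $\pi(\Gamma)$ in absolute value. As $|z|\le C\eps$, the integrals of $\gamma z^l(z^r)_\pm$ and $\gamma'z^r(z^l)_\pm$ are $O(E)$. The products $z^l(z^r)_+$ and $-z^r(z^l)_-$ are at least $-C\nu^2$, so their absolute values also have integrals $O(E)$. The identity
\[
(z^l)_+(z^r)_-=z^l(z^r)_-+(z^l)_-(z^r)_-
\]
covers the remaining case. Thus $\int_\Gamma|z^lz^r|\le CE$. Since $|\phi_i|\le C|z^lz^r|+C\eps|\phi_j|$, this proves \eqref{own}.

All $i$-paths that meet a given $i$-particle follow the same characteristic of $\bar u$, up to $C\eps$. They therefore pass within $C\eps$ of the endpoint of the particle's trajectory. Lemma \ref{prop} gives $\sum m_\Gamma\pi(\Gamma)\le C\sqrt\eps M_0$. Now sum \eqref{jump} over paths.
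\end{proof}

We will also use \emph{backward $\lambda_i$-curves}. At any point, the intermediate value property gives a backward direction of slope $s$ with $\lambda_i^l\le s\le\lambda_i^r$. Following such directions gives a polygonal curve that either has speed $\lambda_i$ or runs along an $i$-rarefaction front. Along it, $\phi_i=O(\nu)$. Curves that meet are continued together.

\subsection{The estimate near a constant state}
For a function $f$ on an interval, put
\[
V_n(f)=\sup_{\xi_0\le\dots\le\xi_n}\sum_{k=1}^n|f(\xi_k)-f(\xi_{k-1})|,\qquad\|f\|_*=\|f\|_\infty+\sup_nn^{-1/2}V_n(f).
\]

\begin{proposition}\label{const}
There is an absolute constant $C_*$ such that the following holds. Let $\bar u\equiv(1,0)$, and let $\eps$ be small in terms of $N$ and $T$. Then any two BV entropy solutions with $(\eps,N)$-adapted data satisfy $\|Z(t)\|_*\le C_*\|Z(1)\|_*$ for $1\le t\le T$.
\end{proposition}

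\begin{proof}
\emph{Step 1: the variation.} Here $\bar\rho=1$ and there are no gaps. By Lemma \ref{source}, $M_0\le C\TV(Z(1))+C\nu$, and $\mathfrak s_i$ has mass at most $C\sqrt\eps\,\TV(Z(1))+C\nu$. Integrate the balance law for $z_i$ between the backward $\lambda_i$-curves issuing from $\xi_0\le\dots\le\xi_n$. Use $z_i=l_i^0\cdot\partial_\xi Z+O(\eps)|q-\tilde q|$, and let $\nu\to0$. With an absolute constant $c_*$, we get
\begin{equation}\label{Vn}
V_n(Z(t))\le c_*V_n(Z(1))+C\sqrt\eps\,\TV(Z(1)).
\end{equation}

\emph{Step 2: the sup norm.} This is a version of the Lax--Oleinik inequality. Put $e_i(q)=(-\lambda_j(q,q),1)$. The first component of $G$ is linear and the second is convex. So along a backward $i$-characteristic of $\tilde q$,
\[
e_i(\tilde q)\cdot\dot Z=-e_i(\tilde q)\cdot\big(G(q)-G(\tilde q)-DG(\tilde q)(q-\tilde q)\big)+O(\nu)\le C\nu .
\]
In the same way, $e_i(q)\cdot\dot Z\ge-C\nu$ along a backward $i$-characteristic of $q$.

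By Lemma \ref{prop}, $e_i=l_i^0+O(\eps)$, and its variation along these curves during a time $h$ is at most $C(h+\eps)^{1/2}$. Integration by parts bounds $l_i^0\cdot Z$ from both sides:
\[
\sup_{[s,s+h]}\|Z\|_\infty\le C\|Z(s)\|_\infty+C(h+\eps)^{1/2}\sup_{[s,s+h]}\|Z\|_\infty+C\nu .
\]
Fix a small $h$, iterate, and let $\nu\to0$. This gives
\begin{equation}\label{sup}
\|Z(t)\|_\infty\le C\|Z(1)\|_\infty .
\end{equation}

\emph{Step 3: interpolation.} Let $a=\|Z(1)\|_*>0$, fix $n$ and $K\ge1$, and put $\delta=a/\sqrt{Kn}$. Going from left to right through an interval that contains the support of $q(1)-\tilde q(1)$, place a node each time $Z(1)$ has moved by $\delta$. By the definition of $a$, this makes at most $Kn+1$ subintervals. The piecewise affine interpolant $Z^\flat(1)$ satisfies
\[
\|Z(1)-Z^\flat(1)\|_\infty\le2\delta,\quad\TV(Z^\flat(1))\le a\sqrt{2Kn},\quad V_n(Z^\flat(1))\le5a\sqrt n .
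\]
Its derivative consists of the averages of $q(1)-\tilde q(1)$ between nodes. Averaging increases the variation on any interval by at most $C\eps$. So $q^\flat(1)=\tilde q(1)+\partial_\xi Z^\flat(1)$ is $(C\eps,CN)$-adapted.

Apply \eqref{Vn} to $(q^\flat,\tilde q)$ and \eqref{sup} to $(q,q^\flat)$:
\[
V_n(Z(t))\le a\sqrt n\,\big(5c_*+C\sqrt{\eps K}+C/\sqrt K\big).
\]
Choose $K$ large and then $\eps$ small. Finally, $\|Z(t)\|_\infty\le|Z(1,-\infty)|+V_1(Z(t))$.
\end{proof}

\section{Construction of the weights for large waves}\label{weights}
Now $\bar u$ is arbitrary and $T\le8$. Outside the gaps, define $d=1+|\xi/t-s|$ beyond a big shock whose speed in $\bar u$ is $s$, and $d=\operatorname{dist}(\xi/t,[-2,2])$ elsewhere. Then $|\bar\rho-1|\le Cd$, and $d\le C$ on the support of $q-\tilde q$.

Call the second family \emph{inward} where $\xi<0$, and the first family inward where $\xi>0$. For parameters $\zeta\in(0,1)$ and $K,\kappa\ge1$, define the weights
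\[
a_i=e^{\kappa d}\ \text{ for the inward family},\qquad a_i=(1+Kd)e^{\kappa d}\ \text{ for the other family}.
\]
With the integral and the supremum taken outside the gaps, put
\[
\cN(t)=\sum_i\int a_i|z_i|\,d\xi,\qquad\Sigma(t)=\max_i\sup_{d\le\zeta}|l_i^0\cdot Z|,\qquad Z_\infty=|Z(-\infty)|+|Z(+\infty)| .
\]
For exact solutions, the gaps are defined by the limits of the big shocks.

\begin{proposition}\label{riem}
There are $\zeta,K,\kappa,C_1$ and $C$, depending on $\bar u$ and $N$, such that for small $\eps$ the functional $\Phi=\cN+2C_1\Sigma$ satisfies
\[
\Phi(T)\le2\Phi(1)+CZ_\infty,\qquad1\le T\le8,
\]
for any two BV entropy solutions with $(\eps,N)$-adapted data. Moreover, $\Phi+Z_\infty\approx\|q-\tilde q\|_{L^1}+\|Z\|_\infty$.
\end{proposition}

\begin{proof}
The last assertion holds because the width of a gap is comparable to the increment of $Z$ across it.

For the first, we work with approximations and omit errors that vanish with $\nu$. Constants $C$ do not depend on $\zeta,K,\kappa$. We write $\vartheta$ for any quantity that can be made arbitrarily small by choosing $\zeta$ small and $K$ large, then $\kappa$ large, and then $\eps$ small. Let $M\ge M_0$ be the total mass of all particles, each multiplied by its weight at birth. Let $\mathcal A$ be the mass that dies on the inner edges of the gaps, and let $\Sigma^*=\sup_{[1,T]}\Sigma$. We discuss the left side; the right side is symmetric.

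\emph{Step 1: transport.} Where $d>0$ and $\xi<0$, we have $\lambda_1\ge\xi/t-C\eps$ and $\lambda_2\ge\xi/t+1$. Hence $d$ increases by at most $C\eps$ along any particle. Along an inward particle it decreases at a rate $c>0$, until it is $O(\eps)$ or the particle dies. So
\begin{equation}\label{N}
\cN(T)+\mathcal A\le(1+\vartheta)M,\qquad\sup_{[1,T]}\cN\le2M .
\end{equation}
Integrating from infinity, we get
\begin{equation}\label{out}
|Z|\le Z_\infty+Ce^{-\kappa\zeta}M\quad\text{where }d\ge\zeta .
\end{equation}

\emph{Step 2: births on small fronts.} By Lemma \ref{source}, up to a total of $\vartheta M$, each unit mass of $j$-particles produces weighted mass at most $C\sum m_\Gamma\,d\,a_i$. The sum is over the $i$-paths that the particle meets, and $d\,a_i$ is evaluated at the meeting points.

If the particle is not inward, then $d\,a_i\le a_j/K$, so the sum is at most $C/K+\vartheta$ times its weight at birth. If it is inward, split its life at age $h=\kappa^{-1/2}$. The paths met earlier have mass at most $C(h+\eps)^{1/2}$. Later, either $d=O(\eps)$ or $e^{\kappa d}$ has decreased by a factor $Ce^{-c\kappa h}$. The sum is thus at most $CK((h+\eps)^{1/2}+e^{-c\kappa h})$ times the weight at birth. In total, the weighted mass born on small fronts is at most $\vartheta M$.

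\emph{Step 3: the sup norm.} Suppose that $\bar u$ has a $1$-shock. Its speed $s$ lies in $(-2,0)$, and its jump is parallel to $(1,s)$. Put
\[
k=\frac{2+s}{2-s}=\frac{|l_2^0\cdot(1,s)|}{|l_1^0\cdot(1,s)|}<1,
\]
and fix $k'<1$ larger than the values of $k$ for both sides. Across the gap, $Z$ changes by its width times $\pm[\bar q]+O(\eps)$. By \eqref{out}, the width is at most $C(\Sigma^*+Z_\infty)+\vartheta M$, and on the inner edge
\[
|l_2^0\cdot Z|\le k'|l_1^0\cdot Z|+CZ_\infty+\vartheta M .
\]

Along a backward $\lambda_i$-curve in $\{d\le\zeta\}$, we have $\dot Z=-\cF$, $\phi_i=O(\nu)$ and $l_i=l_i^0+O(\zeta+\eps)$. So $l_i^0\cdot Z$ changes by at most $C(\zeta+\eps)\int|\phi_j|\le\vartheta M$. The curve ends at $t=1$, on $\{d=\zeta\}$, or on the inner edge of the gap of family $j$. Hence $\Sigma^*\le\max(\Sigma(1),k'\Sigma^*)+CZ_\infty+\vartheta M$, and therefore
\begin{equation}\label{S}
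\Sigma^*\le\Sigma(1)+CZ_\infty+\vartheta M .
\end{equation}

\emph{Step 4: births on the gaps.} On the outer edge both families are incoming, so nothing is born there. The particles arriving there were born with weight at least $e^\kappa$. So $\int|\cF|\,dt\le\vartheta M$ along that edge.

Inside the gap, define $z_2$ and $\phi_2$ by the same formulas as outside. There $\lambda_1=s+O(\eps)$ and $\lambda_2\ge s+1$. A small front contributes at most $C|\sigma|$ to the time derivative of $\int_{\rm gap}|z_2|$. Paths are transversal to the big shocks, so the time that each spends in the gap is at most $C$ times the largest width. The balance for $\int_{\rm gap}|z_2|$ then bounds the flux through the inner edge:
\[
\int|\phi_2^{\rm gap}|\,dt\le C(\Sigma^*+Z_\infty)+\vartheta M .
\]
The vector $\cF$ is continuous across this edge, and $4(-s,1)=(2-s)l_2^0+(2+s)l_1^0$. So, on the side away from the gap,
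\[
|\phi_2|\le k'|\phi_1|+C|\phi_2^{\rm gap}| .
\]
The weights equal $1$ there. Thus the mass born on the gaps is at most $k'\mathcal A+C(\Sigma^*+Z_\infty)+\vartheta M$.

\emph{Step 5: conclusion.} Adding all births and using \eqref{S},
\[
M\le\cN(1)+k'\mathcal A+C(\Sigma(1)+Z_\infty)+\vartheta M .
\]
With \eqref{N}, this first gives $M\le C(\cN(1)+\Sigma(1)+Z_\infty)$. It then gives, for some $C_1$ independent of the parameters,
\begin{align*}
\cN(T)&\le(1+\vartheta)\cN(1)+C_1\Sigma(1)+CZ_\infty,\\
\Sigma(T)&\le(1+\vartheta)\Sigma(1)+\vartheta\cN(1)+CZ_\infty .
\end{align*}
Take $\vartheta$ small and let $\nu\to0$.
\end{proof}

\section{Proof of Proposition \ref{mainprop}}\label{final}
Constants again depend only on $\V$, unless stated otherwise. Let $u,\tilde u\in\reg$, and let $X=U-\tilde U$ be the difference of their Lagrangian potentials.

We first compare $X$ with $Z$. At a fixed time, let $x$ and $\tilde x$ correspond to the same $\xi$, and let $\langle\cdot\rangle$ be the average between $x$ and $\tilde x$. The definitions give
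\begin{equation}\label{conv}
X(x)=\begin{pmatrix}-1-\langle\tilde\tau\rangle&0\\-\langle\tilde v\rangle&1\end{pmatrix}Z(\xi).
\end{equation}
Both points are monotone in $\xi$, so this matrix and its inverse have variation at most $C\TV(\tilde u)$. If $\tilde u$ is $\eps$-close to a constant, they satisfy
\[
V_n\le C\min(\TV(\tilde u),n\eps)\le C(n\eps\TV(\tilde u))^{1/2}.
\]
Hence $\|X\|_*\approx\|Z\|_*$ on corresponding intervals once $\eps\TV(\tilde u)\le1$. In general, $\int|\tilde u(x)-\tilde u(\tilde x)|\,dx\le2\|Z\|_\infty\TV(\tilde u)$. So, with constants depending on the variation,
\begin{equation}\label{conv1}
\|u-\tilde u\|_{L^1}+\|X\|_\infty\approx\|q-\tilde q\|_{L^1}+\|Z\|_\infty .
\end{equation}

Let $e(t,x)=t^{-1}\|X(t)\|_*$, with the norm taken on $(x-t,x+t)$.

\begin{lemma}\label{c1}
There are $C_0\ge1$, $\Lambda\ge4$ and $\eps_1>0$ such that the following holds. Suppose that $u^0$ and $\tilde u^0$ are within $\eps_1t$ of the same constant state of $\V$ in $L^1(x-C_0t,x+C_0t)$, and that $|X(0,x)|\le\eps_1t$. Then
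\[
e(t,x)\le\tfrac12\sup\{e(s,x'):t/\Lambda\le s\le2t/\Lambda,\ |x'-x|\le C_0t\}.
\]
\end{lemma}

\begin{proof}
Scale to $(t,x)=(\Lambda,0)$ and normalize the constant state. Take $R=C\Lambda$ so large that $\{\Lambda\}\times(-2\Lambda,2\Lambda)$ is determined by the values on $(-R/2,R/2)$ at any time in $[1,2]$. For small $\eps_1$, Lemma \ref{good} gives a time $s\in[1,2]$ at which both solutions are adapted, with $\eps$ as small as we wish in terms of $\Lambda$. Truncate them at common values of $\xi$. By Propositions \ref{decay}(a) and \ref{const} and by \eqref{conv},
\[
\Lambda\,e(\Lambda,0)\le C\|X(s)\|_{*,(-2R,2R)},
\]
with $C$ independent of $\Lambda$.

Split $(-2R,2R)$ into $p\le C\Lambda$ intervals of length at most $2s$. Of $n$ consecutive increments, at most $\min(n,p)\le\sqrt{np}$ straddle an endpoint. If $n_k$ of them lie in the $k$-th interval, then $\sum\sqrt{n_k}\le\sqrt{np}$. Hence the right side is at most $C\sqrt\Lambda\,\sup_{|x'|\le2R}e(s,x')$. Choose $\Lambda$ large.
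\end{proof}

Choose $A$ larger than all wave speeds in the variable $\xi$, and then $C_2\ge2C_0+1$, so that $\{At\le|\xi|\le20At\}$ lies well inside $\{2C_0t\le|x|\le C_2t\}$. This can be done for all solutions and all normalizations at once, if $y(0,0)=0$. Put
\[
f(t)=t^{-1}\big(\|u(t)-\tilde u(t)\|_{L^1}+\|X(t)\|_\infty\big),
\]
with norms on $\{|x|\le C_2t\}$. Define $f_{\rm out}$ in the same way on $\{2C_0t\le|x|\le C_2t\}$.

\begin{lemma}\label{c2}
There are $C,\Lambda',\eps_2>0$ such that the following holds. Suppose that $U(0,0)=\tilde U(0,0)=0$, and that $u^0$ and $\tilde u^0$ are within $\eps_2t$ of the same $\V$-valued Riemann datum in $L^1(-Ct,Ct)$. Then
\[
f(t)\le\tfrac12\sup_{[t/\Lambda',\,t/2]}f+C\sup_{[t/\Lambda',\,t]}f_{\rm out}.
\]
\end{lemma}

\begin{proof}
Fix the Riemann datum first, and scale to $t=4^n$. If $\eps_2$ is small in terms of $n$ and $\bar u$, Lemma \ref{good} gives times $t_k\in[4^k,2\cdot4^k]$, $0\le k<n$, at which both rescaled solutions are adapted. Here $N$ does not depend on $n$. Put $t_n=4^n$.

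Let $\Phi_k$ be the functional of Proposition \ref{riem} at time $t_k$, for the pair truncated at $|\xi|=20At_k$. Since $t_{k+1}\le8t_k$, the evolution of this pair agrees with $(q,\tilde q)$ at time $t_{k+1}$ on $\{|\xi|\le At_{k+1}\}$. By \eqref{conv1}, $f_{\rm out}$ controls both $Z_\infty$ and the rest of $\Phi_{k+1}$. So
\[
\Phi_{k+1}\le2\Phi_k+C(\bar u)4^k\sup f_{\rm out},
\]
and consequently
\[
f(4^n)\le C(\bar u)2^{-n}f(t_0)+C(\bar u)\sup f_{\rm out}.
\]
Choose $n$ large. This proves the estimate near each Riemann datum. After scaling to $t=1$, the interval on which closeness is required does not depend on $n$ or $\bar u$. The set of Riemann data is compact, so a finite covering gives uniform constants.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Take $x_0=0$, and let $\delta>\int_I|u^0-\tilde u^0|$. We may assume $\delta\le\eps_0t$. Normalize both potentials to vanish at $(0,x)$ if $|x|\ge2C_0t$, and at $(0,0)$ otherwise. Then $|X(0,\cdot)|\le\delta$ on $I$.

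Let $\mathcal G$ be the set of $(s,x')$ with $s\le t$ and $(x'-2C_0s,x'+2C_0s)\subset I\setminus\{0\}$. On $\mathcal G$ we have the trivial bound $e\le C(1+\delta/s)$. If $\eps_0$ is small, Lemma \ref{c1} applies at every point of $\mathcal G$ with $s\ge\delta/\eps_0$, and its supremum involves only points of $\mathcal G$. Iteration gives, at these points,
\[
e(s,x')\le C(\delta/s)^{2\beta_1},\qquad\Lambda^{2\beta_1}=2 .
\]
Now use the interpolation inequality
\[
\|\partial_xX\|_{L^1(J)}\le C\big(|J|\,\|X\|_{L^\infty(J)}\TV(\partial_xX;J)\big)^{1/2}+C\|X\|_{L^\infty(J)}
\]
and Proposition \ref{decay}(b). We obtain
\[
\frac1s\int_{x'-s}^{x'+s}|u(s)-\tilde u(s)|\le C(\delta/s)^{\beta_1}.
\]
If $|x|\ge2C_0t$, this is the desired estimate.

Otherwise, since the constant defining $I$ is large, it gives $f_{\rm out}(s)\le C(\delta/s)^{\beta_1}$ for $\delta/\eps_0\le s\le t$. Lemma \ref{c2} applies in the same range of $s$, and $f\le C$ at all times. Choose $0<\beta\le\beta_1$ with $(\Lambda')^\beta\le3/2$, and let $Q=\sup_{s\le t}(s/\delta)^\beta f(s)<\infty$. Then $Q\le\frac34Q+C$. Thus $f(t)\le C(\delta/t)^\beta$, which completes the proof.
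\end{proof}

\appendix
\section{Proof of Theorem \ref{wild}}
Necessity follows from Proposition \ref{decay}(b).

For sufficiency, it is enough to find a convergent subsequence of any subsequence. Each $u_n$ can be restarted as an entropy solution at time $0$ and at almost every time. By a diagonal argument, choose such times $s_k\to0$, possibly all zero, for which $u_n(s_k)$ converges to a function with uniformly bounded variation on unit intervals.

Apply Theorem \ref{cfk} to the truncations of this limit to unit intervals. Then $u_n$ converges in $L^\infty([s_k,s_k+h];L^2_{\rm loc})$ to a locally BV entropy solution, where $h>0$ depends only on $\V$ and the bound for the variation. By Proposition \ref{decay}(b) this bound stays uniform at later times, so the step can be repeated indefinitely. The limit lies in $\reg$ and has datum $u^0$. By Theorem \ref{main}, it is $u$.

It remains to treat small times. Let $\psi$ be smooth and $\V$-valued, let $\chi\ge0$ be a cutoff, and let $\eta(a|b)=\eta(a)-\eta(b)-\nabla\eta(b)\cdot(a-b)\approx|a-b|^2$. Then \eqref{sys} and \eqref{ent} give
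\[
\int\chi\,\eta(u_n(t)|\psi)\le\int\chi\,\eta(u_n^0|\psi)+C(\chi,\psi)\,t,
\]
and the same holds for $u$. Taking $\psi$ close to $u^0$ shows that $u_n-u$ is uniformly small in $L^2_{\rm loc}$ for small $t$ and large $n$. \qed

\section{Proof of Theorem \ref{exist}}
Uniqueness follows from Theorem \ref{main}, applied in a rectangle that contains the ranges of both solutions.

For existence, let the rectangle $\V$ contain the range of $u^0$. Let $\mathcal V_1$ be a rectangle whose interior contains the ranges of all Riemann solutions with data in $\V$. Approximate $u^0$ uniformly by $\V$-valued step functions $u_n^0$, and put $u_n=S_tu_n^0$. Each $u_n$ takes values in $\mathcal V_1$ for a short time.

Given $\eps>0$, there are a finite set and an index beyond which all $u_n^0$ oscillate by at most $\eps$ on each component of the complement of that set. Hence there is $t_1>0$, independent of $n$ for large $n$, with the following property. Suppose that $u_n$ takes values in $\mathcal V_1$ up to a time $t\le t_1$, and rescale $t$ to $3$. Then Lemma \ref{good}, with state space $\mathcal V_1$, applies near every point, with either a constant or a Riemann datum in $\V$. Its thresholds are uniform by compactness. By Lemma \ref{prop} and Proposition \ref{decay}(a), $u_n$ then takes values in $\mathcal V_1$ up to time $2t$. By induction it does so on $[0,t_1]$.

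Proposition \ref{decay}(b) and Helly's theorem give a limit on $[0,t_1]$. It is an entropy solution with datum $u^0$, and it is locally BV for $t>0$. Its variation at time $t_1$ is finite, by Nishida's estimate outside a bounded interval. Nishida's theorem \cite{N} continues it for all time, with values in a compact set. \qed

\end{document}
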